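\documentclass[letter]{jpsj2}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{%
Maximal Number of Reversals in Nonmonotonic Relaxation of Frustrated Ising Systems
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{%
Miyashita, Tanaka, and Hirano found that the spin correlation of a frustrated Ising cluster can relax with one turning point after a sudden cooling. We determine how many times such a relaxation can turn. For $N$ spins with pair interactions and Glauber dynamics, we prove that the maximal number of swings of any fixed size is of order $2^N/\sqrt N$. We construct a zero-field model in which a single quench makes the correlation pass this many times between almost $+1$ and almost $-1$, although its equilibrium value is positive at every temperature. We also show that no choice of couplings, fields, temperature, initial state, or observable gives more than $(1+o(1))\binom{N}{\lfloor N/2\rfloor}$ swings. The limit is set by the possible number of metastable states, which is smaller than the number of relaxation modes by a factor of order $\sqrt N$.
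}

\kword{%
frustration, nonmonotonic relaxation, Glauber dynamics, metastable state, Ising spin system
}

\begin{document}
\maketitle

Relaxation that sets off in the wrong direction has been observed in the field-cooled magnetization of Ising spin glasses, both in experiments\cite{Tjonsson,PEjonsson} and in simulations.\cite{takayama} Miyashita, Tanaka, and Hirano\cite{mth} found a simple example in a frustrated decorated bond. Its equilibrium correlation is antiferromagnetic at high temperatures and ferromagnetic at low temperatures. Their numerical solution of the master equation showed that, after a quench, the correlation becomes more negative, turns once, and ends at a positive value. They traced the turn to two eigenmodes of opposite sign, and interpreted it as the gradual fall of an effective temperature. Tanaka and Miyashita\cite{tm} found the same behavior in quenches from infinite temperature. Recently, Blom {\it et al.}\cite{blom} related reentrance to another anomaly of relaxation, the strong Mpemba effect.

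These examples raise the question of how complicated the relaxation of a spin system can be. Detailed balance makes all relaxation rates real, and thus excludes periodic motion.\cite{hearon} Studies of the number of oscillations have therefore mainly concerned systems without detailed balance.\cite{barato,blum} With detailed balance, the classical restriction is that a nonzero combination of $n$ real exponentials has at most $n-1$ zeros.\cite{polya} For $N$ spins this allows about $2^N$ turning points. It is not clear how closely a model with only $O(N^2)$ couplings can approach this number. Deterministic networks with symmetric couplings are known to have exponentially long transients, and can even imitate a binary counter when started from a prepared state.\cite{haken,sima} In a thermal quench, however, both the initial state and the flipping times are random, and the reversals have to survive the average over them. To our knowledge, the largest possible number has not been determined.

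In this Letter, we determine it up to a constant factor. We consider the Ising model of $N$ spins
\beq
{\cal H}=\sum_{i<j}J_{ij}\sigma_i\sigma_j-\sum_i h_i\sigma_i
\label{ham}
\eeq
with arbitrary real $J_{ij}=J_{ji}$ and $h_i$. It evolves in continuous time by the Glauber dynamics\cite{glauber} at the temperature $T_2=1/\beta>0$, as in ref.~\citen{mth}. Two configurations $a$ and $b$ are neighbors if they differ in one spin, and the transition rate between neighbors is
\beq
w(a\to b)=\frac{p(b)}{p(a)+p(b)},\qquad p(a)=e^{-\beta{\cal H}(a)}.
\label{rate}
\eeq
We say that a function $F(t)$ makes $n$ swings of size $\delta$ if there are times $0\le s_0<\cdots<s_n$ such that the increments $F(s_j)-F(s_{j-1})$ alternate in sign and have modulus at least $\delta$. The largest such $n$ is denoted by $n_\delta$. A curve with one turning point has $n_\delta\le2$. We put
\beq
B_N=\binom{N}{\lfloor N/2\rfloor}\simeq\sqrt{\frac2\pi}\,\frac{2^N}{\sqrt N}.
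\eeq
We prove the following two statements.

\medskip\noindent
(A) {\it Let $0<\varepsilon<1$. For every sufficiently large $N$ there is a model (\ref{ham}) with $h_i=0$ that has the following properties. The equilibrium correlation $\langle\sigma_1\sigma_2\rangle$ is positive at every finite temperature. After a quench from equilibrium at any sufficiently high $T_1\le\infty$ to any sufficiently low $T_2$, the correlation $C(t)=\langle\sigma_1\sigma_2\rangle_t$ passes back and forth between values above $1-\varepsilon$ and values below $-1+\varepsilon$, with at least $\varepsilon B_N/64$ passages.}

\medskip\noindent
(B) {\it For every model (\ref{ham}), every $T_2>0$, every initial distribution, and every observable $f$ with $|f|\le1$, the average $F(t)=\langle f\rangle_t$ satisfies}
\beq
n_\delta\le\bigl(1+O(N^{-1/4})\bigr)B_N
\qquad\mbox{\it for all }\ \delta\ge\exp(-2^{N/4}).
\label{upper}
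\eeq
{\it The constant in the error term is absolute.}

\medskip
Thus, for each fixed $0<\delta<2$, the maximum of $n_\delta$ for a spin correlation after one quench is of order $2^N/\sqrt N$. We first give the model of (A) and study its equilibrium and its dynamics. We then prove (B) by an analysis of the eigenmodes.

Let $N=m+2$ with $m\ge3$. Taking $\sigma_1$ as a reference spin, we introduce variables with the values 0 and 1,
\beq
x_i=\frac{1-\sigma_1\sigma_{i+1}}2\quad(i=1,\dots,m),\qquad
y=\frac{1-\sigma_1\sigma_N}2 .
\eeq
In particular, $\sigma_1\sigma_2=1-2x_1$. We identify $x$ with the set $\{i:x_i=1\}$, and write
\beq
s=\sum_{i=1}^m x_i,\qquad v=\sum_{i=1}^m2^{i-1}x_i,\qquad
r=\left\lfloor\frac{m-1}2\right\rfloor,\qquad V=2^m .
\eeq
Here $v<V$ is the integer with binary digits $x_i$, and $m-2r$ is 1 or 2. The Hamiltonian is
\beq
{\cal H}=\mu\,\bigl(2g(s,y)-y\bigr)+(1-2y)\,v,\qquad
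g(s,y)=(s-r)(s-r+1-y),
\label{model}
\eeq
with $\mu=16V^3$. This is a quadratic polynomial in $x$ and $y$. Because $\sigma_1^2=1$, it has the form (\ref{ham}) with $h_i=0$, up to a constant. The term $s^2$ couples all pairs among $\sigma_2,\dots,\sigma_{m+1}$ antiferromagnetically, so the model is frustrated.

The function $g$ is a nonnegative integer, and it vanishes exactly on the set
\beq
{\cal G}=\{y=0,\ s=r-1\}\cup\{y=0,\ s=r\}\cup\{y=1,\ s=r\}.
\eeq
Outside ${\cal G}$ the energy is at least $\mu-V>V$. Within ${\cal G}$, the set $x$ can move when $y=0$, by alternately losing and gaining an element, and its energy is $v$. When $y=1$ it cannot move, and its energy is $-\mu-v$.

We arrange the $K=\binom mr$ sets with $r$ elements as $x^{(1)},\dots,x^{(K)}$, in the order of their values $v_1<\cdots<v_K$, and we call $z_k=(x^{(k)},1)$ the $k$th trap. Its entrance $(x^{(k)},0)$ has the energy $v_k$, and its bottom has the energy $-\mu-v_k$. Hence a deeper trap has a higher entrance. We will show that the system occupies the deepest trap whose entrance it has had time to reach, so that it counts through the sets $x^{(k)}$. The correlation reads the last binary digit of this count. Table~\ref{tab} shows the case $N=7$.

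\begin{table}[h]
\caption{Traps of the model (\ref{model}) for $N=7$ ($m=5$, $r=2$).}
\label{tab}
\begin{center}
\begin{tabular}{c|cccccccccc}
\hline
$k$ & 1&2&3&4&5&6&7&8&9&10\\
\hline
elements of $x^{(k)}$ & 1,2&1,3&2,3&1,4&2,4&3,4&1,5&2,5&3,5&4,5\\
$v_k$ & 3&5&6&9&10&12&17&18&20&24\\
$\sigma_1\sigma_2$ & $-$&$-$&$+$&$-$&$+$&$+$&$-$&$+$&$+$&$+$\\
\hline
\end{tabular}
\end{center}
\end{table}

First, we show that the equilibrium correlation never changes sign. At any inverse temperature $\beta>0$ it has the sign of
\beq
R=\sum_{x,y}(1-2x_1)\,e^{-\beta{\cal H}} .
\eeq
Suppose that $\beta\le1/(8V^2)$. We fix $y$ and omit the positive factor $e^{\beta\mu y}$. Replacing $e^{\pm\beta v}$ by 1 changes the sum over $x$ by at most $V(e^{\beta V}-1)\le2\beta V^2$. After this replacement, we combine the terms with $s$ and $m-s$ and obtain
\beq
\sum_{s<m/2}\binom ms\left(1-\frac{2s}m\right)
\left[e^{-2\beta\mu g(s,y)}-e^{-2\beta\mu g(m-s,y)}\right].
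\eeq
Every bracket is nonnegative, because the vertex of the parabola $g(\cdot,y)$ lies below $m/2$. Since $K\ge m$, the term $s=r$ alone is at least
\beq
1-e^{-2\beta\mu}\ge\tfrac12\min\{1,2\beta\mu\}>2\beta V^2 .
\eeq
Thus both values of $y$ give positive contributions to $R$.

Suppose next that $\beta\ge1/(8V^2)$. Among the traps, exchanging $(x_1,x_i)=(1,0)$ for $(0,1)$ lowers the energy. The Boltzmann average over the traps therefore satisfies $\langle x_1\rangle\le\langle x_i\rangle$ for all $i$, and hence $\langle x_1\rangle\le r/m$. The traps then contribute at least $e^{\beta\mu}K(1-2r/m)\ge e^{2V}$ to $R$. There are fewer than $2V$ other states $(x,y)$, and all of them have ${\cal H}\ge0$. Hence $R\ge e^{2V}-2V>0$.

Now we turn to the dynamics. For a general model, we introduce the generator $W$ and the symmetric conductances $c(a,b)$ by
\beq
(Wf)(a)=\sum_b w(a\to b)\,[f(b)-f(a)],\qquad c(a,b)=p(a)\,w(a\to b).
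\eeq
Equation (\ref{rate}) gives, for neighbors,
\beq
\tfrac12\min\{p(a),p(b)\}\le c(a,b)\le\min\{p(a),p(b)\}.
\label{cond}
\eeq
We will also use the Dirichlet form
\beq
{\cal E}(f)=-\sum_a p(a)f(a)(Wf)(a)=\sum_{\langle ab\rangle}c(a,b)\,[f(a)-f(b)]^2,
\eeq
where the last sum runs over pairs of neighbors.

In the model (\ref{model}), the variables $X_t=(x,y)$ form a Markov chain to which these formulas also apply. A flip of $\sigma_2,\dots,\sigma_N$ changes one variable, and a flip of $\sigma_1$ changes all of them. The latter move always leads from ${\cal G}$ to its complement, because $s\le r$ implies $m-s\ge r+1$. Throughout the analysis of $X_t$, we fix $N$ and let $\beta\to\infty$. The constants in $O(\cdot)$ then depend only on $N$.

Let $A_k$ consist of the traps $z_j$ with $j\le k$, their entrances $(x^{(j)},0)$, and all states $(x,0)$ in which $x$ is obtained by removing one element from some $x^{(j)}$ with $j\le k$. This set has three properties.

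\medskip\noindent
(i) All states of $A_k$ other than $z_k$ have energies between ${\cal H}(z_k)+1$ and $v_k$, where ${\cal H}(z_k)=-\mu-v_k$.

\noindent
(ii) $A_k$ is connected.

\noindent
(iii) Every state outside $A_k$ that has a neighbor in $A_k$ has an energy of at least $v_k+1$.

\medskip\noindent
Property (i) follows from the definition. For (ii), take $x^{(j)}$ with $1<j\le k$, remove its largest element, and then add the smallest element that is not in $x^{(j)}$. This gives a set $x^{(j')}$ with $j'<j$, and repeating the operation leads to $x^{(1)}$ within $A_k$. For (iii), such a state is either outside ${\cal G}$ or an entrance $(x^{(j)},0)$ with $j>k$.

From (i)--(iii) we now derive
\beq
{\rm Prob}_a(X_t=z_k)=1-O(e^{-\beta/2})
\quad\mbox{for}\quad a\in A_k,\quad \frac{t_k}2\le t\le t_k,
\label{trap}
\eeq
where $a$ is the initial state and
\beq
t_k=\exp\left[\beta\left(\mu+2v_k+\tfrac12\right)\right].
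\eeq
The estimates are of the usual kind in the theory of metastability.\cite{bovier} By eq.~(\ref{cond}), the conductances inside $A_k$ are at least $e^{-\beta v_k}/2$, and those across its boundary are at most $e^{-\beta(v_k+1)}$. Applying the Schwarz inequality along a path in $A_k$, we find that every function with $f(z_k)=0$ satisfies
\beq
f(a)^2\le2|A_k|\,e^{\beta v_k}\,{\cal E}(f)\qquad(a\in A_k).
\label{path}
\eeq

Let $\tau$ be the first time at which the system is at $z_k$ or outside $A_k$. The function $\psi(a)={\rm Prob}_a(X_\tau\notin A_k)$ minimizes ${\cal E}$ among the functions equal to 0 at $z_k$ and to 1 outside $A_k$. Comparison with the indicator of the complement of $A_k$ gives ${\cal E}(\psi)=O(e^{-\beta(v_k+1)})$. Hence $\psi=O(e^{-\beta/2})$ on $A_k$ by eq.~(\ref{path}).

The mean value $\bar\tau(a)$ of $\tau$ satisfies $W\bar\tau=-1$ on $A_k\setminus\{z_k\}$ and vanishes elsewhere. Therefore
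\beq
{\cal E}(\bar\tau)=\sum_ap(a)\bar\tau(a)\le|A_k|\,e^{\beta(\mu+v_k)}\max\bar\tau ,
\eeq
and eq.~(\ref{path}) gives $\max\bar\tau=O(e^{\beta(\mu+2v_k)})=O(t_ke^{-\beta/2})$. By Markov's inequality and the bound on $\psi$, the system reaches $z_k$ before the time $t_k/2$ with probability $1-O(e^{-\beta/2})$.

It remains to see that it stays there. Detailed balance implies ${\rm Prob}_{z_k}(X_t=b)\le p(b)/p(z_k)$ at all times. By (i), the other states of $A_k$ thus have a total probability $O(e^{-\beta})$. By the same inequality, the mean number of jumps out of $A_k$ up to the time $t_k$ is at most
\beq
\frac{t_k}{p(z_k)}\sum_{b\in A_k,\ b'\notin A_k}c(b,b')=O(e^{-\beta/2}).
\eeq
Hence ${\rm Prob}_{z_k}(X_t=z_k)=1-O(e^{-\beta/2})$ for all $t\le t_k$, and the strong Markov property yields eq.~(\ref{trap}).

Next, we follow the early stage of the quench from $T_1=\infty$, where the initial distribution is uniform. Every move from a state outside ${\cal G}$ changes $g$. Indeed, a flip of one $x_i$ leaves $g$ unchanged only for the step between $s=r-1$ and $s=r$ at $y=0$. A move that changes $y$ compares a square with a product of two consecutive integers, and these are equal only when both vanish. Since $\mu>2V$, the energy change of a move from outside ${\cal G}$ has the same sign as the change of $g$. Its rate therefore tends to 1 if $g$ decreases, and to 0 otherwise.

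A decreasing move is always available outside ${\cal G}$, namely a step of $s$ toward $r$. The limiting process thus enters ${\cal G}$ after a bounded number of jumps. As $\beta\to\infty$, the entry time remains bounded in probability, and the distribution of the entry point converges to that of the limiting process.

The limiting rates and the initial distribution are invariant under permutations of $x_1,\dots,x_m$. In the limit, the set $x$ at the entry point is therefore uniformly distributed for given $s$ and $y$. If $s=r$, the entry point lies in $A_k$ with probability $k/K$. If $s=r-1$, adding a uniformly chosen missing element gives a uniformly distributed set of size $r$. The entry point lies in $A_k$ whenever this set is among the first $k$, so the probability is at least $k/K$. Combining this with eq.~(\ref{trap}), we obtain ${\rm Prob}(X_{t_k}=z_k)\ge k/K-o(1)$, and hence
\beq
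\bigl(1-2x^{(k)}_1\bigr)\,C(t_k)\ge\frac{2k}K-1-o(1)\qquad(\beta\to\infty)
\label{signal}
\eeq
for all $k=1,\dots,K$.

To count the reversals, we choose the integer $q$ with $\varepsilon/8<2^{-q}\le\varepsilon/4$. The sets that contain the $q$ largest elements come last in the list $x^{(k)}$. They form a fraction $\binom{m-q}{r-q}/\binom mr\le2^{-q}$ of it. For these $k$, the right-hand side of eq.~(\ref{signal}) is at least $1-\varepsilon/2-o(1)$.

Among these sets, each choice of $x_3,\dots,x_{m-q}$ with $r-q-1$ ones gives a pair, with $(x_1,x_2)=(1,0)$ and $(0,1)$. The two members are consecutive in the list, because their values of $v$ differ by 1. Going through the pairs in order, we obtain the alternating sequence $x_1=1,0,1,0,\dots$. The number of passages of $C(t)$ is therefore at least
\beq
2\binom{m-q-2}{r-q-1}-1=\bigl(2^{-q-3}+o(1)\bigr)B_N\qquad(N\to\infty),
\label{count}
\eeq
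which exceeds $\varepsilon B_N/64$ for large $N$. Finally, a change of the initial distribution changes $C(t)$ by at most the $\ell^1$ distance between the two distributions, for all $t$ and $T_2$. The conclusion thus holds also for every sufficiently high finite $T_1$. This proves (A).

To see why this order cannot be exceeded, we examine the eigenmodes of a general model (\ref{ham}). We put $M=2^N$ and denote the eigenvalues of $-W$ by
\beq
\gamma_1\ge\gamma_2\ge\cdots\ge\gamma_{M-1}>\gamma_M=0 .
\eeq
We will show that there are at most about $B_N$ slow modes, that each of them accounts for at most one swing, and that all the fast modes together account for far fewer.

We begin with the fact that a model (\ref{ham}) has at most $B_N$ strict local minima. We do not claim this count as new. It follows from Kleitman's argument for the Littlewood--Offord problem,\cite{kleitman} which we include for completeness. Let $\phi_i(\sigma)=\sum_{j\ne i}J_{ij}\sigma_j$. If $\sigma$ and $\sigma'$ are strict local minima with $\sigma_i=+1$ and $\sigma'_i=-1$, then $\phi_i(\sigma)<h_i<\phi_i(\sigma')$. We call two configurations exclusive if, at some site where they differ, the one with spin $+1$ has the larger or equal value of $\phi_i$. Exclusive configurations cannot both be strict local minima. They remain exclusive when the same additional spins are appended to both.

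Suppose that the configurations of the first $n-1$ spins have been divided into classes of mutually exclusive ones. In each class ${\cal C}$ we choose a member $\rho$ that maximizes $\sum_{j<n}J_{nj}\rho_j$, and we form the two classes
\beq
\{(\sigma,-1):\sigma\in{\cal C}\}\cup\{(\rho,+1)\},\qquad
\{(\sigma,+1):\sigma\in{\cal C},\ \sigma\ne\rho\}.
\eeq
Their members are again mutually exclusive, and their sizes are $|{\cal C}|+1$ and $|{\cal C}|-1$. Empty classes are discarded. We start with one class of size 1 at $n=0$. The final number of classes is then the number of $N$-step walks with steps $\pm1$ that start at 1 and stay positive, which is $B_N$. Each class contains at most one strict local minimum.

We use this count to bound the number of slow modes. Let ${\cal H}'$ be obtained by a small generic change of the fields, which removes all ties in ${\cal H}$ and preserves all strict inequalities. It serves only to select paths. For each configuration $a$ that is not a local minimum of ${\cal H}'$, we choose a neighbor $a^\downarrow$ with lower ${\cal H}'$. Then $p(a^\downarrow)\ge p(a)$. The depth of $a$ is the number of steps $a\to a^\downarrow$ needed to reach a minimum.

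We take $\ell=\lceil N^{3/4}\rceil$ and sort the configurations by their depth modulo $\ell$. Let $S$ consist of the minima of ${\cal H}'$ and the smallest of these $\ell$ groups. Then
\beq
|S|\le B_N+M/\ell=\bigl(1+O(N^{-1/4})\bigr)B_N ,
\label{size}
\eeq
and the downward path from any $a$ reaches $S$ in fewer than $\ell$ steps. Each step $b\to b^\downarrow$ of this path satisfies $p(a)\le p(b)\le2c(b,b^\downarrow)$. For a function $\chi$ that vanishes on $S$, the Schwarz inequality gives
\beq
p(a)\chi(a)^2\le2\ell\sum_{b\ {\rm on\ the\ path}}c(b,b^\downarrow)\,[\chi(b)-\chi(b^\downarrow)]^2 .
\eeq
A given step belongs to at most $1+N+\cdots+N^{\ell-1}\le N^\ell$ paths. Summing over $a$, we have
\beq
{\cal E}(\chi)\ge\gamma_*\sum_ap(a)\chi(a)^2,\qquad \gamma_*=\frac1{2\ell N^\ell}.
\eeq
The functions vanishing on $S$ form a space of codimension $|S|$. By the min-max principle,
\beq
\gamma_j\ge\gamma_*\qquad\mbox{for}\quad j\le L\equiv M-|S| .
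\label{fast}
\eeq

We cannot simply drop the fast terms from the eigenmode expansion, because we have no bound on their coefficients that is uniform in the couplings and the temperature. Instead, we use a theorem of Micchelli and Willoughby.\cite{mw} It states that if a real symmetric matrix $A$ has nonnegative entries and eigenvalues $\theta_1\le\cdots\le\theta_M$, then each product $(A-\theta_1)\cdots(A-\theta_k)$ has nonnegative entries. Its use to represent a reversible chain by a pure birth process is also known.\cite{fill,miclo}

The matrix $N+W$ has nonnegative entries, and it is made symmetric by conjugation with the diagonal matrix $p^{1/2}$. The theorem therefore shows that
\beq
Q_k=\prod_{j=1}^k\left(1+\frac W{\gamma_j}\right)\qquad(k=0,\dots,M-1),\qquad Q_0=1,
\eeq
have nonnegative entries. Their rows sum to 1. They satisfy $WQ_k=\gamma_{k+1}(Q_{k+1}-Q_k)$ for $k<M-1$, and $WQ_{M-1}=0$ by the Cayley--Hamilton theorem. Let $P_0$ be the initial distribution, written as a row vector, and let $F_k(t)=P_0e^{tW}Q_kf$. Then $F=F_0$, and
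\beq
F_k'=\gamma_{k+1}(F_{k+1}-F_k)\quad(k<M-1),\qquad F_{M-1}'=0 .
\label{birth}
\eeq
The initial values $\alpha_k=F_k(0)=P_0Q_kf$ lie in $[-1,1]$. Equation (\ref{birth}) is the backward equation of a birth process $\kappa(t)$ that steps from $k$ to $k+1$ at the rate $\gamma_{k+1}$. Thus $F(t)$ is the mean of $\alpha_{\kappa(t)}$ with $\kappa(0)=0$.

Let $\tilde F_k$ be the solution of eq.~(\ref{birth}) in which all $\alpha_k$ with $k<L$ are replaced by $\alpha_L$. The time that $\kappa$ needs to reach $L$ is a sum of $L$ independent exponential times, with rates at least $\gamma_*$ by eq.~(\ref{fast}). The exponential Markov inequality with the parameter $\gamma_*/2$ gives
\beq
|F(t)-\tilde F_0(t)|\le2\,{\rm Prob}(\kappa(t)<L)\le2^{L+1}e^{-\gamma_*t/2}.
\eeq
We may assume $\delta\le2$. The right-hand side is at most $\delta/3$ for
\beq
t\ge t_*\equiv\frac2{\gamma_*}\left(M+\ln\frac6\delta\right).
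\eeq

The derivatives $D_k=\tilde F_k'$ obey
\beq
\frac{d}{dt}\left(e^{\gamma_{k+1}t}D_k\right)=\gamma_{k+1}e^{\gamma_{k+1}t}D_{k+1}.
\eeq
By the mean value theorem, $D_k$ has at most one more sign change in $t>0$ than $D_{k+1}$. If $D_k(0)=0$, it has no more sign changes than $D_{k+1}$, and this is the case for all $k<L$. Since $D_{M-1}=0$, the function $D_0$ changes sign at most $M-1-L=|S|-1$ times. Hence $\tilde F_0$ has at most $|S|$ successive nonzero increments of alternating sign. After $t_*$, a swing of $F$ of size $\delta$ gives a nonzero increment of $\tilde F_0$ with the same sign. There are thus at most $|S|$ swings after $t_*$.

For the time before $t_*$, we use the fact that $1+W/N$ is a stochastic matrix. With $Nt=u^2$, we can write
\beq
F(t)=\Phi(u)\equiv e^{-u^2}\sum_{k=0}^\infty\eta_k\frac{u^{2k}}{k!},\qquad
\eta_k=P_0\left(1+\frac WN\right)^kf\in[-1,1].
\eeq
The function $\Phi$ is entire, and
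\beq
|\Phi(u)|\le\exp\bigl(|u|^2-{\rm Re}\,u^2\bigr)=\exp\bigl(2({\rm Im}\,u)^2\bigr).
\eeq
By Cauchy's estimate on a circle of radius 1, its Taylor coefficients at any real point are at most $e^2$ in modulus. On a real interval of length 1, the Taylor polynomial of degree $d=\lceil\log_2(24/\delta)\rceil$ about the midpoint therefore approximates $\Phi$ within $e^22^{-d}\le\delta/3$. Such an interval contains at most $d$ swings.

We divide the half-line $u\ge0$ into $\lceil\sqrt{Nt_*}\rceil$ unit intervals and a remainder, on which $t\ge t_*$. Each point of division is crossed by at most one swing. We thus arrive at
\beq
n_\delta\le|S|+(d+1)\left\lceil\sqrt{Nt_*}\right\rceil .
\eeq
For $\delta\ge\exp(-2^{N/4})$ we have $d=O(2^{N/4})$. We also have $t_*\le2^{N+o(N)}$, because $\ell\log N=o(N)$. The second term is therefore at most $2^{3N/4+o(N)}$, and eq.~(\ref{size}) gives eq.~(\ref{upper}). This proves (B).

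We add three variants of the construction, which follow from eq.~(\ref{trap}). First, the factor $\varepsilon$ in (A) comes from the random initial state. If the system starts from $z_1$, which belongs to every $A_k$, it is found in $z_k$ at the time $t_k$ for all $k$, with probability tending to 1. The count (\ref{count}) then applies with $q=0$. It gives $(1/8+o(1))B_N$ reversals of $C(t)$, with an amplitude that tends to 1 as $T_2\to0$.

Second, we may fix $\sigma_1=+1$ and regard eq.~(\ref{model}) as a model of $N=m+1$ spins in magnetic fields. Properties (i)--(iii) are unchanged. Starting from $z_1$, an observable with the value $(-1)^k$ at $z_k$ makes $K-1=(1/2+o(1))B_N$ swings of size close to 2. In its full generality, the bound (B) is therefore asymptotically within a factor of 2 of the best possible.

Third, the factor $1/\sqrt N$ is lost if arbitrary many-body interactions are allowed. In the model of $N=m+1$ spins, let us replace $g$ by the function that equals $y$ for odd $s$ and 0 for even $s$. The traps are now the $2^{N-2}$ states $(x,1)$ with even $s$, again numbered by increasing $v$. Let $A_k$ consist of $z_1,\dots,z_k$ and all $(x,0)$ with $v\le v_k$. This set is connected through the empty set $x=\emptyset$, and it satisfies (i) and (iii). The same initial state and observable then give $2^{N-2}-1$ swings.

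In the decorated bond of ref.~\citen{mth}, the relaxation retraces the temperature dependence of the equilibrium correlation. Statement (A) shows that reentrance is not necessary for nonmonotonic relaxation, even of the most extreme kind. Our model returns exponentially many times to an almost perfect antiferromagnetic correlation, which it has in equilibrium at no temperature. Its history therefore cannot be described by any time-dependent effective temperature. The mechanism is closer to aging in a trap model,\cite{bouchaud} in which deeper traps are found at later times. Here the heights of the entrances fix the order in which the traps are found, so the reversals remain visible in the ensemble average.

The construction uses couplings between all pairs of spins, with exponentially large ratios, and its time scales are extremely long. It identifies the limit of what pair interactions permit, and we do not propose it as a model of a particular material. The optimal constant in front of $B_N$, and its dependence on $\delta$, remain undetermined. We have also not treated short-range lattices in the thermodynamic limit, where the problem of macroscopic nonmonotonic ordering raised in ref.~\citen{mth} requires control of domain growth as well.

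\end{document}
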